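\documentclass[aps,twocolumn,pre]{revtex4-2}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{bm}

\begin{document}
\title{Closure-free mesoscopic theory of flocking with heterogeneous alignment and antialignment copying}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider $N$ agents that turn at random and copy, or reverse, the orientation of a partner, each with its own alignment probability. We prove that all stationary multi-time correlations of the rescaled Fourier modes agree with those of a two-parameter diffusion up to an error of order $1/N$. The bound is uniform in the rates, the observation times and the individual probabilities. It covers annealed and quenched copying, and its order is optimal. The noise acting on the polarization is anisotropic, and we show that the existing isotropic closure gives the correct limiting distribution if and only if the difference between the mean-square nematic and polar orders tends to zero. For a finite fraction of antialignment, we obtain the limiting distribution of the polarization in closed form, both for the whole group and for every macroscopic subpopulation. We also determine the exponent of the distribution at full polarization. It gives a crossover size for noise-induced order that exceeds the earlier estimate by up to a factor of two.
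\end{abstract}
\maketitle

\section{Introduction}

A finite group of animals can move coherently even when its mean-field dynamics relaxes to disorder. In copying models this happens because demographic noise is weakest near consensus \cite{biancalani}, and the mechanism has been identified in experiments on fish \cite{jhawar}. Since fluctuations produce the order, the object to be predicted is the whole probability distribution of the polarization.

Zheng \cite{zheng} recently extended this framework to competing alignment and antialignment. By setting the higher Fourier modes to zero in the noise, that work obtained a closed Langevin equation with isotropic noise, its stationary distribution, and a crossover size for noise-induced order. It also gave a perturbative argument that annealed and quenched interactions lead to nearly the same polarization, and observed that the even modes do not feel antialignment. The closure has no error estimate, however. In the noise-induced regime the discarded nematic mode is of order one and relaxes more slowly than the polar mode.

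Exact results are available for two-state voter models with contrarians. They include stationary distributions for annealed contrarians \cite{banisch,braha} and second moments for quenched ones \cite{khalil}; see also Ref.~\cite{masuda}. These models have no fluctuating nematic order. Copying with random turning is also a version of the Moran model of population genetics \cite{moran}, whose diffusion limit for identical individuals and mutation rates of order $1/N$ is the Fleming--Viot process \cite{fleming,ethier}. Error bounds for genetic diffusion approximations have been obtained by comparing generators \cite{norman,gan2017,gan2021}. The stationary bounds of Refs.~\cite{gan2017,gan2021} are small only when mutation is nearly independent of the parent. Antialignment depends on the parent, may occur in a finite fraction of all updates, and may differ between agents. For parent-dependent mutation, even the stationary law of the diffusion is generally unknown \cite{favero}.

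In this paper, we derive a mesoscopic description that needs no closure and holds throughout parameter space. Our main result, Eq.~\eqref{main}, bounds its error by a constant times $1/N$ for arbitrary individual alignment probabilities. We use it to find exactly when the isotropic closure is valid [Eq.~\eqref{criterion}], to obtain the distribution that replaces it [Eq.~\eqref{density}], and to correct the crossover size [Eq.~\eqref{Nc}]. We then turn to quenched populations. We derive the subpopulation distributions, which Ref.~\cite{zheng} obtained numerically, and show that the order $1/N$ cannot be improved.

\section{Heterogeneous alignment and antialignment copying}
\label{sec:model}

Agent $i\in\{1,\dots,N\}$ has an orientation $\theta_i$ and a fixed alignment probability $p_i\in[0,1]$. With rates $a,c>0$, its updates are
\begin{equation}
\begin{cases}
\theta_i\xrightarrow{a}\theta^*\sim\mathcal U(-\pi,\pi)&\text{(turning)},\\
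\theta_i\xrightarrow{cp_i}\theta_j&\text{(alignment)},\\
\theta_i\xrightarrow{c(1-p_i)}\theta_j+\pi&\text{(antialignment)}.
\end{cases}
\label{rules}
\end{equation}
The partner $j$ is uniform among all $N$ agents, as in the master equation of Ref.~\cite{zheng}. We write $p=N^{-1}\sum_ip_i$ and $s_i=2p_i-1$. The annealed model has $p_i=p$, and the quenched model has $p_i\in\{0,1\}$. Random turning makes the stationary state unique, and $\langle\cdot\rangle$ denotes the average in that state.

We choose the unit of time so that $a+c=1$, and define
\begin{equation}
\omega=a+2c(1-p),\qquad \nu=Na,\qquad \lambda=N\omega .
\end{equation}
Thus $0<\nu\le\lambda\le2N$ and $\nu\le N$. With $z_i=e^{\mathrm i\theta_i}$, the Fourier modes of the empirical density $\varphi$ are $\varphi_k=N^{-1}\sum_iz_i^k$. The complex polar and nematic order parameters are $m=\varphi_1$ and $Q=\varphi_2$. In the slow time $\tau=t/N$, mode $k$ relaxes at the rate
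\begin{equation}
\lambda_k=\begin{cases}0,&k=0,\\ \nu,&k\ne0\text{ even},\\ \lambda,&k\text{ odd}.\end{cases}
\end{equation}

The mesoscopic process is the diffusion with backward generator
\begin{equation}
\mathcal L=-\sum_k\lambda_k\varphi_k\partial_k
+\sum_{k,\ell}(\varphi_{k+\ell}-\varphi_k\varphi_\ell)\partial_k\partial_\ell ,
\label{FV}
\end{equation}
where $\partial_k=\partial/\partial\varphi_k$ and $\varphi_0=1$. This is the Fleming--Viot process on the circle whose mutations are uniform jumps at rate $\nu$ and reversals at rate $\kappa=(\lambda-\nu)/2$. It is a well-defined Markov process on probability measures, with a unique stationary state \cite{ethier}. We denote its stationary averages by $\langle\cdot\rangle_*$.

The odd modes are small when $\lambda$ is large, so errors must be measured on their own scale. We therefore set
\begin{equation}
\psi_k=\begin{cases}\sqrt{1+\lambda}\,\varphi_k,&k\text{ odd},\\ \varphi_k,&k\text{ even}.\end{cases}
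\end{equation}
Our main result is the following. \emph{For every $n$ there is a constant $K_n$, depending only on $n$, such that}
\begin{equation}
\biggl|\Bigl\langle\prod_{j=1}^n\psi_{k_j}(\tau_j)\Bigr\rangle
-\Bigl\langle\prod_{j=1}^n\psi_{k_j}(\tau_j)\Bigr\rangle_{\!*}\biggr|\le\frac{K_n}{N}
\label{main}
\end{equation}
\emph{for all $N$, all rates, all $p_1,\dots,p_N$, all nonzero integers $k_j$ and all times $\tau_j$.} The rates and probabilities may thus depend on $N$ in any way. Below, the values of the constants $K$ and $K_n$ may change from line to line.

\subsection{Mode hierarchy and uniform error bound}
\label{sec:proof}

For a list $\bm k=(k_1,\dots,k_n)$ of nonzero integers, let $\Psi_{\bm k}=\prod_j\psi_{k_j}$, with $\Psi_\emptyset=1$. A \emph{merger} replaces two entries $k_j,k_l$ by their sum, which is deleted if it is zero. We call the resulting list $\bm k^{jl}$. Equation~\eqref{FV} gives
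\begin{equation}
\begin{aligned}
\mathcal L\Psi_{\bm k}&=-D_{\bm k}\Psi_{\bm k}+\sum_{j<l}b_{jl}\Psi_{\bm k^{jl}},\\
D_{\bm k}&=n(n-1)+\sum_j\lambda_{k_j},
\end{aligned}
\label{hier}
\end{equation}
where $b_{jl}=2(1+\lambda)$ if both entries are odd and $b_{jl}=2$ otherwise. This is the Fourier form of the standard coalescent duality \cite{dawson,kingman}. Every merger shortens the list, so the hierarchy terminates. Moreover,
\begin{equation}
\frac{b_{jl}}{D_{\bm k}}\le
\begin{cases}1,&k_j,k_l\text{ both odd},\\ (1+\nu)^{-1},&\text{otherwise}.\end{cases}
\label{ratio}
\end{equation}

Let $C$ and $C_*$ be the two averages in Eq.~\eqref{main}, with $-\infty=\tau_0<\tau_1\le\dots\le\tau_n$. For $\tau_{j-1}<\tau<\tau_j$, let $F_\tau$ be the expectation of $\prod_{i\ge j}\psi_{k_i}(\tau_i)$ under the diffusion, given the modes at time $\tau$. Solving Eq.~\eqref{hier} backward in time yields a polynomial,
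\begin{equation}
F_\tau=\sum_hf_h(\tau)\Psi_{\bm k(h)} .
\end{equation}
Here a history $h$ specifies the sequence of mergers in each time interval, the entry $k_i$ being appended to the list at time $\tau_i$, and $\bm k(h)$ is its final list. The number of histories is bounded in terms of $n$.

The weight $f_h$ is a product over intervals. If the lists visited in one interval have rates $D_0,\dots,D_r$ and merger weights $b_0,\dots,b_{r-1}$, the factor is $b_0\cdots b_{r-1}$ times the convolution of the functions $e^{-D_0\tau},\dots,e^{-D_r\tau}$, evaluated at the elapsed time. This factor is at most $\prod_{i<r}b_i/D_i$, and so is $D_r$ times its integral. Hence
\begin{equation}
0\le f_h\le\prod_{\text{mergers}}\frac bD\le1,\quad
D_{\bm k(h)}\int_{\tau_{j-1}}^{\tau_j}f_h\,d\tau\le1 .
\label{weights}
\end{equation}
As $\tau\to-\infty$, only histories ending in the empty list survive, and $F_\tau\to C_*$. In such a history every entry takes part in a merger. Equations~\eqref{ratio} and \eqref{weights} therefore give $0\le C_*\le K_n$ and
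\begin{equation}
C_*\le\frac{K_n}{1+\nu}\quad\text{if some $k_j$ is even}.
\label{even}
\end{equation}

Now let $L$ be the generator of the microscopic process, so that $NL$ generates it in the slow time, and write $\|X\|_r=\langle|X|^r\rangle^{1/r}$. Appendix~\ref{app:rem} proves that
\begin{equation}
(NL-\mathcal L)\Psi_{\bm k}=R_{\bm k}-\frac{\nu(1+\lambda)}{N}{\sum_{j<l}}'\,\Psi_{\bm k^{jl}},
\label{rem}
\end{equation}
where the primed sum runs over pairs of odd entries with nonzero sum, and that
\begin{equation}
\|\psi_k\|_r\le K,\qquad \|R_{\bm k}\|_r\le KD_{\bm k}/N .
\label{norms}
\end{equation}
The constants depend only on $r$ and the length of the list.

To compare the two processes, we evaluate $F_\tau$ on the microscopic state at time $\tau$, multiply by the earlier factors, and differentiate the average. Since $\partial_\tau F_\tau=-\mathcal LF_\tau$ and the expressions match at each $\tau_j$, integration gives
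\begin{equation}
C-C_*=\sum_{j=1}^n\int_{\tau_{j-1}}^{\tau_j}\!
\Bigl\langle\prod_{i<j}\psi_{k_i}(\tau_i)\,(NL-\mathcal L)F_\tau\Bigr\rangle d\tau .
\label{interp}
\end{equation}

We prove Eq.~\eqref{main} by induction on $n$. For $n=1$ both averages vanish. For $n>1$, insert the history expansion and Eq.~\eqref{rem} into Eq.~\eqref{interp}. By H\"older's inequality and Eq.~\eqref{norms}, the average containing $R_{\bm k(h)}$ has modulus at most $KD_{\bm k(h)}/N$. Each term of the primed sum gives a microscopic correlation with at most $n-1$ factors, one of which is a nonzero even mode. By the induction hypothesis and Eq.~\eqref{even}, it contributes at most
\begin{equation}
K\frac{\nu(1+\lambda)}{N}\Bigl(\frac1{1+\nu}+\frac1N\Bigr)\le\frac{2KD_{\bm k(h)}}{N}.
\end{equation}
The time integral in Eq.~\eqref{weights} absorbs the factor $D_{\bm k(h)}$. Summing over histories and intervals proves Eq.~\eqref{main}.

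The bound also implies convergence of distributions. The equal-time moments $M_{\bm k}=\langle\Psi_{\bm k}\rangle_*$ are rational functions of $\nu$ and $\lambda$, determined by $M_\emptyset=1$ and
\begin{equation}
D_{\bm k}M_{\bm k}=\sum_{j<l}b_{jl}M_{\bm k^{jl}} .
\label{rec}
\end{equation}
Let $o$ be the number of odd entries. Then $M_{\bm k}=0$ for odd $o$, and $M_{\bm k}\le(o-1)!!$ for even $o$. The latter bound is trivial for $o=0$. For $o\ge2$, induction on the length bounds the right side of Eq.~\eqref{rec} by
\begin{equation*}
(o-1)!!\,[o(1+\lambda)+n(n-1)-o(o-1)]\le(o-1)!!\,D_{\bm k}.
\end{equation*}
Every parameter sequence with $N\to\infty$ thus has a subsequence along which all moments converge, and this Gaussian bound ensures that the limits determine a unique law. Consequently, the Wasserstein distance between the microscopic and mesoscopic laws of $(\psi_1,Q)$ tends to zero uniformly in the parameters.

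\subsection{Nematic order and validity of the isotropic closure}

Doubling all angles removes the reversals from Eq.~\eqref{FV}. What remains has only uniform mutation, and its stationary law is the Dirichlet process of total mass $\nu$ with uniform base measure \cite{ethier}. Letac and Piccioni \cite{letac} showed that the mean of this process on the unit circle has a uniform phase, and that
\begin{equation}
\begin{aligned}
|Q|^2&\sim\mathrm{Beta}(1,\nu),\\
\tfrac12(1+\mathrm{Re}\,Q)&\sim\mathrm{Beta}(\nu+\tfrac12,\nu+\tfrac12).
\end{aligned}
\label{LP}
\end{equation}
Together with Eq.~\eqref{main}, this justifies the large-$N$ form of the nematic distribution in Ref.~\cite{zheng}. When $\lambda=\nu$ there are no reversals, and $m$ also obeys Eq.~\eqref{LP}.

For $\lambda>\nu$ the polar mode behaves differently. Equation~\eqref{FV} gives $dm=-\lambda m\,d\tau+d\xi$, with It\^o covariances
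\begin{equation}
d\xi\,d\bar\xi=2(1-|m|^2)\,d\tau,\quad d\xi\,d\xi=2(Q-m^2)\,d\tau .
\end{equation}
An isotropic closure drops the second covariance. In our units, the resulting prediction of Ref.~\cite{zheng} is
\begin{equation}
P_{\rm iso}(|m|)\propto|m|\,[1-(1-\omega)|m|^2]^{\lambda/(1-\omega)-1}
\label{iso}
\end{equation}
on $[0,1]$, understood by continuity at $\omega=1$. If $N\to\infty$ and $\lambda$ has a finite limit, it gives $|m|^2\sim\mathrm{Beta}(1,\lambda)$, where $\mathrm{Beta}(1,0)$ means the unit mass at one. If $\lambda\to\infty$, it gives a unit exponential law for $(1+\lambda)|m|^2$.

We test this with the fourth moment. Equation~\eqref{rec} yields
\begin{equation}
\begin{aligned}
\langle|m|^2\rangle_*&=\frac1{1+\lambda},\qquad \langle|Q|^2\rangle_*=\frac1{1+\nu},\\
\langle Q\bar m^2\rangle_*&=\frac{2\langle|Q|^2\rangle_*+4\langle|m|^2\rangle_*}{2\lambda+\nu+6},\\
\langle|m|^4\rangle_*&=\frac{\langle Q\bar m^2\rangle_*+2\langle|m|^2\rangle_*}{\lambda+3}.
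\end{aligned}
\label{low}
\end{equation}
Combining these expressions, we find
\begin{equation}
\begin{aligned}
\langle|m|^4\rangle_*&=\frac{2(1+\Delta)}{(1+\lambda)(2+\lambda)},\\
\Delta&=\frac{(\lambda-\nu)(\lambda+\nu+3)}{(1+\nu)(\lambda+3)(2\lambda+\nu+6)} .
\end{aligned}
\label{fourth}
\end{equation}
The law $\mathrm{Beta}(1,\lambda)$ corresponds to $\Delta=0$. For comparison, the parameters $N=50$, $c/a=52$ and $p=0.7$ of Fig.~1 in Ref.~\cite{zheng} give $\Delta\approx0.23$.

This leads to a sharp criterion. \emph{Along any parameter sequence with $N\to\infty$, the law of $(1+\lambda)|m|^2$ predicted by Eq.~\eqref{iso} is asymptotically correct if and only if}
\begin{equation}
\langle|Q|^2\rangle-\langle|m|^2\rangle\longrightarrow0 .
\label{criterion}
\end{equation}
To prove it, pass to a subsequence on which $\nu$ and $\lambda$ converge in $[0,\infty]$. By Eqs.~\eqref{main} and \eqref{low}, Eq.~\eqref{criterion} says that the two limits coincide. If they differ, $\Delta$ has a positive limit and the limiting laws have different moments. If they are equal and finite, Eq.~\eqref{LP} and the continuity of the moments in $(\nu,\lambda)$ give $\mathrm{Beta}(1,\lambda)$. If both are infinite, Eq.~\eqref{moments} below gives the exponential law.

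The closure is therefore correct as $N\to\infty$ at fixed $a$, and also for pure alignment. It fails at leading order when $Na$ stays bounded and $N(1-p)$ stays away from zero.

\subsection{Polar distribution in closed form}

When $\lambda$ is large, the hierarchy can be solved for every $\nu$. For a list with $o\ge2$ odd entries, write
\begin{equation*}
D_{\bm k}=o(1+\lambda)+(n-o)\nu+[n(n-1)-o].
\end{equation*}
All $M_{\bm k}$ are bounded, and Eq.~\eqref{even} shows that $(n-o)\nu M_{\bm k}$ is bounded too. Dividing Eq.~\eqref{rec} by $o(1+\lambda)$ gives
\begin{equation}
M_{\bm k}=\frac2o\sum_{\substack{j<l\\ k_j,k_l\ \rm odd}}M_{\bm k^{jl}}+O\Bigl(\frac1{1+\lambda}\Bigr),
\end{equation}
uniformly in $\nu$. Each pairing of the odd entries contains $o/2$ pairs. Iteration therefore produces each pairing once, with the pair $(k,\ell)$ replaced by the even mode $\varphi_{k+\ell}$ inside the average.

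For entries $\pm1$ this is Wick's rule for a complex variable $Z$ that, given $Q$, is a centered Gaussian with
\begin{equation}
\mathbb E(|Z|^2\,|\,Q)=1,\qquad \mathbb E(Z^2\,|\,Q)=Q .
\label{wick}
\end{equation}
Its principal variances are $(1\pm|Q|)/2$. Polar coordinates for the two underlying standard Gaussians give $|Z|^2=\mathcal E(1+|Q|\cos2\alpha)$, with an independent unit exponential $\mathcal E$ and uniform angle $\alpha$. Since $|Q|\cos2\alpha$ has the law of $\mathrm{Re}\,Q$, Eq.~\eqref{LP} shows that
\begin{equation}
|Z|^2\overset{d}{=}2\,\mathcal E\mathcal B,\qquad \mathcal B\sim\mathrm{Beta}(\nu+\tfrac12,\nu+\tfrac12),
\label{product}
\end{equation}
with $\mathcal E$ and $\mathcal B$ independent. We combine this with Eq.~\eqref{main} and $1+\lambda\le3N$. \emph{For all parameters of the microscopic model,}
\begin{equation}
\begin{gathered}
\bigl|(1+\lambda)^n\langle|m|^{2n}\rangle-\mu_n(\nu)\bigr|\le\frac{K_n}{1+\lambda},\\
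\mu_n(\nu)=2^nn!\,\frac{(\nu+\frac12)_n}{(2\nu+1)_n},
\end{gathered}
\label{moments}
\end{equation}
where $(x)_n$ is the rising factorial. For fixed $p<1$ we have $\omega\ge\min\{1,2(1-p)\}$, so the error is $O(1/N)$ uniformly in $c/a$.

The density of $r=|Z|$, the limit of $\sqrt{1+\lambda}\,|m|$, is the average of $(r/\mathcal B)e^{-r^2/(2\mathcal B)}$. Substituting $\mathcal B=1/(1+x)$ gives
\begin{equation}
\begin{aligned}
P_\nu(r)&=\frac{\Gamma(2\nu+1)}{\Gamma(\nu+\frac12)^2}\,re^{-r^2/2}
\int_0^\infty\frac{x^{\nu-1/2}e^{-xr^2/2}}{(1+x)^{2\nu}}dx\\
&=\frac{\Gamma(2\nu+1)}{\Gamma(\nu+\frac12)}\,re^{-r^2/2}\,
U\Bigl(\nu+\tfrac12,\tfrac32-\nu,\tfrac{r^2}2\Bigr),
\end{aligned}
\label{density}
\end{equation}
where $U$ is Tricomi's confluent hypergeometric function.

The closure predicts the Rayleigh density $2re^{-r^2}$ for every $\nu$. Equation~\eqref{density} reduces to it only as $\nu\to\infty$, and becomes half-normal as $\nu\to0$. For finite $\nu$ the tail is proportional to $r^{-2\nu}e^{-r^2/2}$, with half the Rayleigh decay constant. Near the origin, $P_\nu(r)$ is proportional to $r$ for $\nu>1/2$, to $r\ln(1/r)$ for $\nu=1/2$, and to $r^{2\nu}$ for $\nu<1/2$. The planar density $P_\nu(r)/(2\pi r)$ thus diverges at zero polarization exactly when $\nu\le1/2$. The cause is that strong nematic order confines the polar fluctuations to a single axis.

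\subsection{Boundary exponent and crossover system size}

Macroscopic polar order survives as $N\to\infty$ only if $\lambda$ remains finite. Reference~\cite{zheng} locates the crossover where the exponent in Eq.~\eqref{iso} vanishes, that is, where the distribution starts to accumulate at $|m|=1$. For large $N$ this condition is $\lambda=1$.

The true boundary exponent is different. \emph{For fixed $0<\nu\le\lambda$ there are positive constants $K_\pm(\nu,\lambda)$ such that, for $0<\varepsilon\le1$,}
\begin{equation}
\begin{gathered}
K_-\varepsilon^{\gamma}\le\mathrm{Prob}_*(|m|\ge1-\varepsilon)\le K_+\varepsilon^{\gamma},\\
\gamma=\tfrac12(\nu+\lambda)=N[a+c(1-p)] .
\end{gathered}
\label{edge}
\end{equation}
The proof is given in Appendix~\ref{app:edge}. The exponent equals the total rate at which agents leave a state of perfect consensus. A reversal counts once in this rate, whereas it counts twice in the relaxation rate $\lambda$.

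The mean density in the boundary layer therefore diverges as $\varepsilon\to0$ for $\gamma<1$ and vanishes for $\gamma>1$. Here $N\to\infty$ is taken first, at fixed $\nu$ and $\lambda$. In the original units, the crossover size is
\begin{equation}
N_c\simeq\frac{a+c}{a+c(1-p)}\qquad(N_c\gg1).
\label{Nc}
\end{equation}
The closure gives $c(2p-1)/[a+2c(1-p)]$, which is smaller by a factor approaching two when $a/c\ll1-p\ll1$. Throughout the region $\gamma<1<\lambda$ it predicts depletion at the boundary, whereas probability in fact accumulates there.

At strong coupling, Eq.~\eqref{Nc} gives $1-p_c\simeq1/N$, in place of the value $1/(2N+2)$ of Ref.~\cite{zheng}. There is an independent check. At $a=0$ all agents eventually share one axis, and the annealed dynamics becomes the two-state contrarian model. Its stationary distribution is known to be flat at $1-p=1/(N+1)$ when self-copying is excluded \cite{banisch,khalil}, in agreement with our result at large $N$.

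\section{Quenched alignment and antialignment copying}
\label{sec:quenched}

The preceding results apply to permanent aligners and antialigners without change. Frozen identities also allow the polarization of each subpopulation to be measured separately.

\subsection{Stationary distribution of frozen subpopulations}

For arbitrary $p_i$, let $\Omega$ be any fixed set of $gN$ agents. Denote the means of $s_i$ and $z_i$ over $\Omega$ by $s_\Omega$ and $m_\Omega$. Appendix~\ref{app:sub} proves that
\begin{equation}
\begin{gathered}
N^n\langle|m_\Omega|^{2n}\rangle=\sigma_\Omega^{2n}\mu_n(\nu)+O(N^{-1/2}),\\
\sigma_\Omega^2=\frac1g+\frac{cs_\Omega(cs_\Omega+2\omega)}{\omega(1+\omega)} .
\end{gathered}
\label{sub}
\end{equation}
The error constant depends only on $n$ and on positive lower bounds for $g$ and $\omega$. Thus $\sqrt N|m_\Omega|/\sigma_\Omega$ has the limiting density \eqref{density} for every macroscopic subpopulation. Its composition affects only the scale.

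For the aligners $(+)$ and antialigners $(-)$ of the quenched model with fixed $0<p<1$,
\begin{equation}
\sigma_+^2=\frac1p+\frac{c(c+2\omega)}{\omega(1+\omega)},\quad
\sigma_-^2=\frac1{1-p}+\frac{c(c-2\omega)}{\omega(1+\omega)} .
\end{equation}
The mean amplitudes, which Ref.~\cite{zheng} computed numerically, follow from Eq.~\eqref{product}:
\begin{equation}
\langle|m_\pm|\rangle\simeq\sigma_\pm\sqrt{\frac{\pi}{2N}}\,
\frac{\Gamma(\nu+1)\Gamma(2\nu+1)}{\Gamma(\nu+\frac12)\Gamma(2\nu+\frac32)} .
\end{equation}

\subsection{Comparison with the annealed case}

Annealed and quenched populations with the same $N$, $a$, $c$ and $p$ have the same $\nu$ and $\lambda$. By Eq.~\eqref{main}, their rescaled $n$-point correlations differ by at most $2K_n/N$ at all times. This includes the noise-induced regime, where the fluctuations are of order one and cannot be expanded about the deterministic state.

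The second moment shows that this order is attained. The calculation parallels the two-state one of Ref.~\cite{khalil}. Set $\tilde m=N^{-1}\sum_is_iz_i$, $V=\langle|m|^2\rangle$ and $X=\langle\mathrm{Re}(\bar m\tilde m)\rangle$. We have $Lz_i=cs_im-z_i$, and the mean squared jump of $z_i$ is $2-2cs_i\mathrm{Re}(m\bar z_i)$. Stationarity of $|m|^2$ then gives
\begin{equation}
\lambda V=1-cX .
\end{equation}
In the annealed model $cX=(1-\omega)V$, so $V_{\rm a}=1/(\lambda+1-\omega)$. In the quenched model $s_i^2=1$, and stationarity of $\mathrm{Re}(\bar m\tilde m)$ gives
\begin{equation}
(1+\omega)X=c\Bigl(1-\frac2N\Bigr)V+\frac{2(2p-1)}N .
\end{equation}
Eliminating $X$, we obtain the exact relation
\begin{equation}
\frac1{V_{\rm q}}-\frac1{V_{\rm a}}=\frac{4p(1-p)c^2(N-2)}{N-2+(N+2)\omega}.
\end{equation}
At fixed rates and $0<p<1$, the right side has a positive limit, while $V_{\rm a}$ and $V_{\rm q}$ are of order $1/N$. Hence $(1+\lambda)(V_{\rm a}-V_{\rm q})$ is exactly of order $1/N$. No description that depends on the $p_i$ only through their mean can improve the order of Eq.~\eqref{main}.

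\section{Conclusion}

We have shown that copying with alignment and antialignment is described by a diffusion with two parameters, the nematic and polar relaxation rates. Its error on every rescaled stationary correlation of fixed order is $O(1/N)$, uniformly in the rates and in the heterogeneity of the agents, and this order is optimal. The equivalence of annealed and quenched dynamics is a special case.

The nematic mode evolves independently of antialignment, but it sets the anisotropy of the polar noise. Retaining it changes the polar distribution at leading order and shifts the onset of noise-induced order. For a finite fraction of antialignment, the measured value of $\langle|Q|^2\rangle$ fixes $\nu$. It then predicts the shape of the polar distribution of the group and of each subpopulation with no further parameter.

For finite $0<\nu<\lambda$ we have determined all moments recursively, together with the boundary exponent, but we have not found a closed expression for the density. That problem and the extension to spatially local interactions remain open.

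\appendix

\section{Moment bounds and the generator remainder}
\label{app:rem}

Each agent is updated at rate one. Let $\mathbb E_i$ be the average over an update $z_i\to z_i'$, so that $LF=\sum_i(\mathbb E_iF-F)$. Equation~\eqref{rules} gives
\begin{equation}
\mathbb E_i\,z_i'^{\,k}=(1-w_{ik})\varphi_k ,
\label{update}
\end{equation}
where $w_{i0}=0$, $w_{ik}=a$ for even $k\ne0$, and $w_{ik}=1-cs_i$ for odd $k$. In all cases $0\le w_{ik}\le2$ and $\sum_iw_{ik}=\lambda_k$. In particular, $NL\varphi_k=-\lambda_k\varphi_k$ exactly.

We first prove a general estimate. Suppose that a bounded real observable satisfies $LX=-\rho X+Y$ with $0<\rho\le2$, and that updating agent $i$ changes $X$ by at most $\eta_i$. Put $\eta^2=\sum_i\eta_i^2$. Then, for even $r$,
\begin{equation}
\|X\|_r\le K_r\bigl(\|Y\|_r/\rho+\eta/\sqrt\rho\bigr).
\label{apriori}
\end{equation}
This is immediate if $x=\|X\|_r\le\eta$. Otherwise, $\langle LX^r\rangle=0$, the binomial theorem and H\"older's inequality give
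\begin{equation*}
\begin{aligned}
r\rho x^r&\le r\|Y\|_rx^{r-1}+\sum_{j=2}^r\binom rj\eta^jx^{r-j}\\
&\le r\|Y\|_rx^{r-1}+2^r\eta^2x^{r-2}.
\end{aligned}
\end{equation*}
Solving this quadratic inequality for $x$ proves Eq.~\eqref{apriori}.

Apply it to the real and imaginary parts of $\varphi_k$, with $\rho=\lambda_k/N$, $Y=0$ and $\eta=2/\sqrt N$. Since also $|\varphi_k|\le1$, we obtain
\begin{equation}
\|\varphi_k\|_r\le K(1+\lambda_k)^{-1/2},
\label{modebound}
\end{equation}
which proves the first part of Eq.~\eqref{norms}. For real weights $u_i$, the sum $W=\sum_iu_iz_i^k$ satisfies $LW=-W+\varphi_k\sum_iu_i(1-w_{ik})$. A second application, with $\rho=1$, yields
\begin{equation}
\|W\|_r\le K\frac{\bigl|\sum_iu_i(1-w_{ik})\bigr|}{\sqrt{1+\lambda_k}}
+K\Bigl(\sum_iu_i^2\Bigr)^{1/2}.
\label{weighted}
\end{equation}

Expanding the change of a product in the increments of its factors gives the exact identity
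\begin{equation}
\begin{aligned}
NL\prod_j\varphi_{k_j}&=\sum_{S\ne\emptyset}N^{2-|S|}G_S\prod_{j\notin S}\varphi_{k_j},\\
G_S&=\frac1N\sum_i\mathbb E_i\prod_{j\in S}\bigl(z_i'^{\,k_j}-z_i^{k_j}\bigr),
\end{aligned}
\label{expand}
\end{equation}
where $S$ runs over subsets of $\{1,\dots,n\}$. The terms with $|S|=1$ reproduce the drift in Eq.~\eqref{FV}. After rescaling, the factors outside $S$ have bounded norms, and $G_S$ is multiplied by $(1+\lambda)^{o_S/2}$, where $o_S$ counts the odd entries in $S$. By H\"older's inequality it suffices to bound the rescaled errors coming from $G_S$. For $n\ge2$ we have $D_{\bm k}\ge1+\nu$, and $D_{\bm k}\ge1+\lambda$ if an odd entry is present.

For $|S|=2$, with entries $k$ and $\ell$, Eq.~\eqref{update} gives
\begin{equation}
\begin{aligned}
G_S={}&2(\varphi_{k+\ell}-\varphi_k\varphi_\ell)\\
&-\frac{\lambda_{k+\ell}}N\varphi_{k+\ell}+\varphi_ke_{k\ell}+\varphi_\ell e_{\ell k},
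\end{aligned}
\label{pair}
\end{equation}
where $e_{k\ell}=N^{-1}\sum_iw_{ik}z_i^\ell$ satisfies $|e_{k\ell}|\le\lambda_k/N$. The first line is the diffusion term of Eq.~\eqref{FV}. For the second line there are three cases.

(i) If $k$ and $\ell$ are even, each term has modulus at most $\nu/N\le D_{\bm k}/N$.

(ii) If $k$ is odd and $\ell$ is even, then $e_{\ell k}=(\nu/N)\varphi_k$. Each term is bounded by $\lambda/N$ times the modulus of an odd mode. Its rescaled norm is therefore at most $K\lambda/N$.

(iii) If both are odd, we use $\sum_iw_{ik}=\lambda$ and $\sum_iw_{ik}^2\le2\lambda$ in Eq.~\eqref{weighted} to get $\|e_{k\ell}\|_r\le K\sqrt\lambda/N$. The last two terms of Eq.~\eqref{pair} then have norm at most $K/N$, or $K(1+\lambda)/N$ after rescaling. The remaining term vanishes if $k+\ell=0$. Otherwise it gives the primed sum in Eq.~\eqref{rem}.

Finally, let $d=|S|\ge3$. Then $G_S$ is a sum of $2^d$ terms of the form
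\begin{equation*}
\pm\varphi_{k'}\,\frac1N\sum_i(1-w_{ik'})z_i^{k''},\qquad k'+k''=\sum_{j\in S}k_j ,
\end{equation*}
each of modulus at most one. If $o_S$ is odd, then $k'$ or $k''$ is odd. In that case Eqs.~\eqref{modebound} and \eqref{weighted}, with $1+\lambda\le3N$, bound the norm by $K(1+\lambda)^{-1/2}$. For either parity, the rescaled norm of $N^{2-d}G_S$ is thus at most $KN^{2-d}(1+\lambda)^{\lfloor o_S/2\rfloor}$. This is at most $K/N$ if $o_S\le1$. If $o_S\ge2$, it is at most
\begin{equation*}
K(1+\lambda)N^{2-d}(3N)^{\lfloor d/2\rfloor-1}\le K'(1+\lambda)/N .
\end{equation*}
This completes the proof of Eqs.~\eqref{rem} and \eqref{norms}.

\section{Derivation of the boundary exponent}
\label{app:edge}

In this appendix constants may depend on $\nu$ and $\lambda$. Recall that $\lambda=\nu+2\kappa$ and $\gamma=\nu+\kappa$. Let $y(x)=\cos^2(x/2)$, so that $y(x+\pi)=1-y(x)$. The uniform average of $y^n$ is $y_n=(\frac12)_n/n!$. For positive integers $n_1,\dots,n_r$, define
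\begin{equation}
H(\bm n)=\Bigl\langle\prod_{j=1}^r\int y^{n_j}d\varphi\Bigr\rangle_{\!*}.
\end{equation}
Rotational invariance gives $H(n)=y_n$ for $r=1$.

By linearity, Eq.~\eqref{FV} acts on these products by merging each pair of exponents at rate $2$, and by replacing one function $y^n$ at a time with
\begin{equation*}
\nu y_n+\kappa(1-y)^n-\gamma y^n .
\end{equation*}
Since $0\le(1-y)^n\le1-y^n$, this expression lies between $-\gamma y^n$ and $q_n-\lambda y^n$, where $q_n=\nu y_n+\kappa$. For $r\ge2$, stationarity therefore implies
\begin{align}
r(r-1+\gamma)H(\bm n)&\ge2\sum_{j<l}H(\bm n^{jl}),\label{Hlow}\\
r(r-1+\lambda)H(\bm n)&\le2\sum_{j<l}H(\bm n^{jl})+\sum_jq_{n_j}H(\bm n^{j}),\label{Hup}
\end{align}
where $\bm n^j$ is the list with entry $j$ deleted.

Let $H_n=\langle[(1+\mathrm{Re}\,m)/2]^n\rangle_*$, which corresponds to a list of $n$ ones. Iterating Eq.~\eqref{Hlow} gives
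\begin{equation}
H_n\ge\frac{(n-1)!}{(\gamma+1)_{n-1}}\,y_n\ge K^{-1}n^{-\gamma-1/2}.
\label{Hn1}
\end{equation}

For the upper bound we use a variant of the Ewens partition sum \cite{ewens} with one marked block,
\begin{equation}
T(\bm n)=\sum|I_0|!\,y_{n(I_0)}\prod_{I\ne I_0}(|I|-1)!\,q_{n(I)} .
\end{equation}
The sum is over partitions of $\{1,\dots,r\}$ into blocks $I$ and over choices of the marked block $I_0$, and $n(I)=\sum_{j\in I}n_j$. It satisfies $T(n)=y_n$ and, for $r\ge2$,
\begin{equation}
(r-1)T(\bm n)=2\sum_{j<l}T(\bm n^{jl})+\sum_jq_{n_j}T(\bm n^j).
\end{equation}
To verify this, fix a marked partition. On the right side, mergers within $I_0$ reproduce its weight $|I_0|-1$ times. Mergers within an unmarked block of size at least two reproduce it $|I|$ times, and the deletion of an unmarked singleton reproduces it once. These multiplicities add up to $r-1$.

Induction in Eq.~\eqref{Hup} now gives $H(\bm n)\le T(\bm n)/[r(\lambda+1)_{r-1}]$. For a list of $n$ ones, the exponential formula shows that $T/n!$ is the coefficient of $x^n$ in
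\begin{equation}
\begin{aligned}
&\Bigl(\sum_{j\ge1}y_jx^j\Bigr)\exp\Bigl(\sum_{j\ge1}\frac{q_jx^j}{j}\Bigr)\\
&\qquad=\frac{(1-x)^{-1/2}-1}{(1-x)^{\kappa}}\Bigl(\frac2{1+\sqrt{1-x}}\Bigr)^{2\nu}.
\end{aligned}
\end{equation}
A function that is analytic off $[1,\infty)$ and is $O(|1-x|^{-\beta})$ near $x=1$ has coefficients $O(n^{\beta-1})$ \cite{flajolet}. Here $\beta=\kappa+\frac12$, so
\begin{equation}
H_n\le K\frac{(n-1)!}{(\lambda+1)_{n-1}}\,n^{\kappa-1/2}\le K'n^{-\gamma-1/2}.
\label{Hn2}
\end{equation}

It remains to pass from moments to $F(\varepsilon)=\mathrm{Prob}_*(|m|\ge1-\varepsilon)$. Write $m=Re^{\mathrm i\alpha}$, where $\alpha$ is uniform and independent of $R$. Then
\begin{equation}
\tfrac12(1+\mathrm{Re}\,m)=1-\tfrac12(1-R)-R\sin^2(\alpha/2).
\label{polar}
\end{equation}
If $R\ge1-1/n$ and $|\alpha|\le n^{-1/2}$, this is at least $1-3/(4n)$, and its $n$th power is at least $1/4$. Thus $H_n\ge F(1/n)/(4\pi\sqrt n)$. Equation~\eqref{Hn2} and monotonicity give $F(\varepsilon)\le K_+\varepsilon^\gamma$ for all $\varepsilon>0$.

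Conversely, Eq.~\eqref{polar} is at most $\exp\{-[1-R+\sin^2(\alpha/2)]/4\}$. Averaging over $\alpha$ gives $H_n\le Kn^{-1/2}\langle e^{-n(1-R)/4}\rangle_*$. By Eq.~\eqref{Hn1} and the upper bound just proved, for every $A>0$,
\begin{equation*}
\begin{aligned}
K^{-1}n^{-\gamma}&\le\int_0^\infty e^{-x}F(4x/n)\,dx\\
&\le F(4A/n)+K_+n^{-\gamma}\int_A^\infty(4x)^\gamma e^{-x}dx .
\end{aligned}
\end{equation*}
Fix $A$ so large that the last term is at most half of the left side. Taking $n=\lceil4A/\varepsilon\rceil$ yields $F(\varepsilon)\ge K_-\varepsilon^\gamma$ for $\varepsilon\le1$, which proves Eq.~\eqref{edge}.

\section{Derivation of the subpopulation moments}
\label{app:sub}

Here constants may also depend on the lower bounds for $g$ and $\omega$. We introduce deterministic weights that depend on an auxiliary parameter $t\ge0$,
\begin{equation}
\begin{gathered}
u_i(t)=e^{-t}\bm 1_{i\in\Omega}+\chi(t),\\
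\dot\chi=-\omega\chi+cgs_\Omega e^{-t},\qquad\chi(0)=0 .
\end{gathered}
\end{equation}
They are chosen so that $X_k=N^{-1/2}\sum_iu_i(t)z_i^k$ satisfies $LX_k=\partial_tX_k$ for $k=\pm1$. They obey $|u_i|\le\delta(t)=(1+t)e^{-t\min\{1,\omega\}}$, and Eq.~\eqref{weighted} gives $\|X_k\|_r\le K\delta(t)$. Let $\overline{u^2}=N^{-1}\sum_iu_i^2$ and $\Sigma(t)=2\int_t^\infty\overline{u^2}\,dt'$.

For a list $\bm k$ of $2n\ge2$ entries $\pm1$ and a product $\Phi$ of even modes, consider the stationary average
\begin{equation}
J_{\bm k}[\Phi]=\Bigl\langle\Phi\prod_jX_{k_j}\Bigr\rangle .
\end{equation}
We expand $\langle L(\Phi\prod_jX_{k_j})\rangle=0$ in increments, as in Eq.~\eqref{expand}. Single increments of the $X$ factors sum to $\partial_tJ_{\bm k}[\Phi]$. A single increment of a nonzero even mode gives $-a\varphi_\ell$, whose norm is at most $Ka/\sqrt{1+Na}\le KN^{-1/2}$.

An update changes $X_k$ by $O(\delta N^{-1/2})$ and $\varphi_\ell$ by $O(N^{-1})$, and the total update rate is $N$. All terms with several increments are therefore $O(\delta N^{-1/2})$, except those consisting of exactly two $X$ increments. These contain the factor
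\begin{equation}
\begin{aligned}
&\frac1N\sum_iu_i^2\,\mathbb E_i(z_i'^{\,k}-z_i^k)(z_i'^{\,\ell}-z_i^\ell)\\
&\qquad=2\overline{u^2}\,\varphi_{k+\ell}+O(\delta^2N^{-1/2}),
\end{aligned}
\end{equation}
with the error measured in any norm $\|\cdot\|_r$. Indeed, the cross terms contain $\varphi_{\pm1}=O(N^{-1/2})$. When $k+\ell=\pm2$, we also use the bound on $a\varphi_{\pm2}$ and apply Eq.~\eqref{weighted} to the weights $(u_i^2-\overline{u^2})/N$, for which its first term vanishes.

Collecting terms, we find
\begin{equation}
\partial_tJ_{\bm k}[\Phi]=\dot\Sigma\sum_{j<l}J_{\bm k\setminus\{j,l\}}[\Phi\varphi_{k_j+k_l}]+O(\delta N^{-1/2}).
\end{equation}
Both $J_{\bm k}$ and $\Sigma$ vanish at $t=\infty$, and $\delta$ and $\dot\Sigma$ are integrable. Starting from $J_\emptyset[\Phi]=\langle\Phi\rangle$, induction on $n$ gives
\begin{equation}
J_{\bm k}[\Phi]=\Sigma^n\sum_{\rm pairings}\Bigl\langle\Phi\prod_{\{j,l\}}\varphi_{k_j+k_l}\Bigr\rangle+O(N^{-1/2}).
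\end{equation}
Take $t=0$, $\Phi=1$ and $n$ entries of each sign. By Eqs.~\eqref{main}, \eqref{wick} and \eqref{product}, the sum over pairings is $\mu_n(\nu)+O(1/N)$. At $t=0$ we also have $X_1=g\sqrt N\,m_\Omega$.

Finally, multiplying the equation for $\chi$ by $e^{-t}$ or by $\chi$ and integrating gives
\begin{equation*}
\int_0^\infty\!e^{-t}\chi\,dt=\frac{cgs_\Omega}{2(1+\omega)},\quad
\int_0^\infty\!\chi^2dt=\frac{(cgs_\Omega)^2}{2\omega(1+\omega)} .
\end{equation*}
Since $\overline{u^2}=ge^{-2t}+2ge^{-t}\chi+\chi^2$, it follows that $\Sigma(0)=g^2\sigma_\Omega^2$. This proves Eq.~\eqref{sub}.

\end{document}
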